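\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vold}{\operatorname{vol}_{d-1}}

\numberwithin{equation}{section}

\begin{document}

\title{Cells, a hyperplane, and the main diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any and Frankl proved that the largest number of cells of the
$d$-dimensional $n\times\dots\times n$ box cut by one hyperplane is
$V_dn^{d-1}(1+o(1))$, where $V_d$ is defined by the sections of the unit
cube. We give a short elementary proof, which shows that this number lies
between $V_d(n-2)^{d-1}$ and $V_d(n+2)^{d-1}$. The argument works for every
convex body.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

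On the $n\times n$ chessboard a line can cut $2n-1$ squares and no more.
B\'ar\'any and Frankl~\cite{BFcells} found the asymptotic answer to the same
problem in every dimension. This note gives a simple proof of their theorem.

Let $d\ge2$ and $Q_n=[0,n]^d$. The {\sl cells} are the cubes
$C(z)=z+[0,1]^d$ with $z\in\Z^d$, and a hyperplane {\sl cuts} a cell if it
meets its interior. We denote by $N^d(n)$ the largest number of cells of
$Q_n$ cut by a single hyperplane. Throughout, $v\in\R^d$ is a vector of
Euclidean length one, $|v|_1$ is its $\ell_1$ norm, $vx$ is the scalar
product, and $A(v,t)=\{x\in\R^d: vx=t\}$. For a convex body
$K\subset\R^d$ put
\[
V(K)=\sup_{v,t}\ |v|_1\vold(A(v,t)\cap K),
\qquad\mbox{and let}\qquad V_d=V([0,1]^d).
\]
Directly from the definition,
\begin{equation}\label{eq:scale}
V(mK+a)=m^{d-1}V(K)\qquad\mbox{for } m>0 \mbox{ and } a\in\R^d.
\end{equation}
Aliev~\cite{Ali} showed that for the cube the supremum is attained by the
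central section orthogonal to $e=(1,\dots,1)$. This gives $V_2=2$,
$V_3=\frac94$, $V_4=\frac83$, and so on. We will not need these values.

The main theorem of \cite{BFcells} states that $N^d(n)=V_dn^{d-1}(1+o(1))$
for fixed $d$ as $n\to\infty$. For $d=3$ the more precise formula
$N^3(n)=\frac94n^2+O(n)$ is proved in \cite{BFcheese}. The only earlier proof
for general $d$ that we know of is the original one. It counts lattice points
in a thin strip, using a basis of $\Z^d$ adapted to the strip, a comparison
theorem for boundary cells, and the theorems of Brunn--Minkowski,
Loewner--John and Blaschke. We use none of these, and obtain the theorem in
the following stronger form.

\begin{theorem}\label{th:main}
For all $d\ge2$ and $n\ge3$,
\[
V_d(n-2)^{d-1}\le N^d(n)\le V_d(n+2)^{d-1}.
\]
\end{theorem}

So $N^d(n)=V_dn^{d-1}+O(n^{d-2})$ for every fixed $d$. Moreover, the formula
$N^d(n)=V_dn^{d-1}(1+o(1))$ stays true when $d$ grows with $n$, as long as
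$d=o(n)$.

The box can be replaced by an arbitrary convex body $K$. Let $N(K,n)$ be the
largest number of cells contained in $nK$ that are cut by a single
hyperplane. The formula $N(K,n)=V(K)n^{d-1}(1+o(1))$ is stated in
\cite{BFcells}, with the proof omitted. It is a consequence of the next
result.

\begin{theorem}\label{th:K}
If the convex body $K$ contains a translate of $[-r,r]^d$, where $r>0$, then
for all $n>2/r$
\[
V(K)\left(n-\frac2r\right)^{d-1}\le N(K,n)\le
V(K)\left(n+\frac1r\right)^{d-1}.
\]
\end{theorem}

\section{Outline of the proof}\label{sec:outline}

Suppose that $v\ge0$, that is, no coordinate of $v$ is negative. Let $U$ be
the union of all cells in $\R^d$ cut by $H=A(v,t)$. The number we want is the
volume of $U\cap Q_n$. If $H$ avoids $\Z^d$, it cuts exactly one cell in each
diagonal row $C(z+ke)$, $k\in\Z$. So the translates $U+ke$ tile the space,
just like the translates of the strip between $H$ and $H+e$, whose width is
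$|v|_1$. Hence, when we project along $e$ onto $H$, the part of $U$ that lands
in a set $P\subset H$ has volume exactly $|v|_1\vold P$. On $U$ this
projection changes each coordinate by at most one, and both bounds follow at
once.

The use of the diagonal is not new. In discrete geometry it is a familiar fact
that projection along $(1,1,1)$ maps a standard discrete plane bijectively
onto a planar lattice, see Berth\'e and Vuillon~\cite{BV} and also
\cite{BFJP}. Closest to our argument is a step in the paper of Ambrus,
B\'ar\'any, Frankl and Varga \cite[Section~4]{ABFV}. Working in the plane,
they bound from above the total weight of the squares cut by a line by
translating pieces of these squares diagonally into a strip.
Lemma~\ref{l:proj} below turns this rearrangement into an identity that holds
in every dimension.

\section{Preparations for the proof of Theorem~\ref{th:main}}\label{sec:prep}

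Fix a hyperplane $H=A(v,t)$ with $v\ge0$, so that $ve=|v|_1>0$. On the
interior of $C(z)$ the values of $vx$ fill the open interval
$(vz,vz+|v|_1)$. Thus $H$ cuts $C(z)$ if and only if $vz<t<vz+|v|_1$. Since
$H$ may pass through lattice points, it is convenient to include one endpoint:
we call $C(z)$ {\sl marked} if
\begin{equation}\label{eq:marked}
vz\le t<vz+|v|_1.
\end{equation}
Every cell cut by $H$ is marked. Conversely, any finitely many marked cells
are all cut by $A(v,t+\eps)$ once $\eps>0$ is small enough. This shows the
following.

\smallskip
\begin{itemize}
\item[$(*)$] For fixed $v\ge 0$ and a fixed finite family of cells, the number
of cut cells and the number of marked cells have the same maximum over
$t\in\R$.
\end{itemize}
\smallskip

Let $U=U(v,t)$ be the union of the pairwise disjoint cubes $z+[0,1)^d$ over
all $z\in\Z^d$ satisfying \eqref{eq:marked}. Write $B=[-1,1]^d$, and let
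\[
p(x)=x+\frac{t-vx}{|v|_1}\,e
\]
be the projection of $\R^d$ onto $H$ along $e$.

\begin{lemma}\label{l:proj}
{\rm (i)} If $x\in U$, then $p(x)-x\in B$.

{\rm (ii)} For every compact set $P\subset H$,
\[
\vol\{x\in U: p(x)\in P\}=|v|_1\vold P.
\]
\end{lemma}

{\bf Proof.} (i) If $x$ lies in the marked cell $C(z)$, then both $vx$ and $t$
belong to $[vz,vz+|v|_1]$. So $|t-vx|\le|v|_1$.

(ii) Adding $e$ to $z$ increases $vz$ by $|v|_1$. By \eqref{eq:marked}, for
every $z\in\Z^d$ there is therefore exactly one $k\in\Z$ such that $C(z+ke)$
is marked. This means that the sets $U-ke$, $k\in\Z$, partition $\R^d$.

Consider the prism $R=\{y+se: y\in P,\ 0\le s<1\}$. Its base is $P$ and its
height is $ve=|v|_1$, so $\vol R=|v|_1\vold P$. The sets $R+ke$, $k\in\Z$,
partition $p^{-1}(P)$. Consequently
\begin{align*}
\vol\bigl(U\cap p^{-1}(P)\bigr)
&=\sum_{k\in\Z}\vol\bigl(U\cap(R+ke)\bigr)\\
&=\sum_{k\in\Z}\vol\bigl((U-ke)\cap R\bigr)=\vol R,
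\end{align*}
as claimed.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

Put $Q^-=[1,n-1]^d$ and $Q^+=[-1,n+1]^d$. The reflections $x_i\mapsto n-x_i$
permute the cells of $Q_n$, map each of $Q^-$ and $Q^+$ onto itself, and only
change the signs of the coordinates of a normal vector. So in the definitions
of $N^d(n)$, $V(Q^-)$ and $V(Q^+)$ it suffices to consider hyperplanes
$H=A(v,t)$ with $v\ge0$.

For such a hyperplane, part (i) of Lemma~\ref{l:proj} gives
\[
\{x\in U: p(x)\in Q^-\}\subset U\cap Q_n\subset\{x\in U: p(x)\in Q^+\}.
\]
By part (ii), applied to $P=H\cap Q^-$ and to $P=H\cap Q^+$,
\[
|v|_1\vold(H\cap Q^-)\le\vol(U\cap Q_n)\le|v|_1\vold(H\cap Q^+).
\]
The middle term is the number of marked cells in $Q_n$. Taking the supremum
over $v\ge0$ and $t$, and using $(*)$, we get
\[
V(Q^-)\le N^d(n)\le V(Q^+).
\]
Finally, $V(Q^\pm)=V_d(n\pm2)^{d-1}$ by \eqref{eq:scale}.\qed

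\section{Proof of Theorem~\ref{th:K}}\label{sec:K}

Choose $c$ with $c+rB\subset K$. The roles of $Q^-$ and $Q^+$ are now played by
\[
K^-=\left(n-\frac2r\right)K+\frac2r\,c\qquad\mbox{and}\qquad
K^+=\left(n+\frac1r\right)K-\frac1r\,c.
\]
We have $B\subset\frac1r(K-c)$, and by convexity
$\alpha K+\beta K=(\alpha+\beta)K$ for $\alpha,\beta>0$. Hence
\[
K^-+2B\subset nK\qquad\mbox{and}\qquad nK+B\subset K^+.
\]

Fix $v$, and let $N_v$ be the largest number of cells contained in $nK$ that
are cut by a single hyperplane with normal $v$. We claim that
\begin{equation}\label{eq:K}
\sup_t|v|_1\vold(A(v,t)\cap K^-)\le N_v\le
\sup_t|v|_1\vold(A(v,t)\cap K^+).
\end{equation}
The theorem follows from this by taking the supremum over $v$ and using
\eqref{eq:scale}.

Reflecting $K$, $c$ and $v$ simultaneously in a coordinate hyperplane changes
none of the three terms in \eqref{eq:K}, so we may assume that $v\ge0$. Given
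$t$, define $H$, $U$ and $p$ as in Section~\ref{sec:prep}. Let $W\subset U$ be
the union of those cubes $z+[0,1)^d$ for which $C(z)$ is marked and contained
in $nK$. By $(*)$, $N_v=\max_t\vol W$.

We apply Lemma~\ref{l:proj}(i) twice. If $x\in W$, then
$p(x)\in nK+B\subset K^+$. If $x\in U$ and $p(x)\in K^-$, then every cell
containing $x$ lies in $x+B\subset p(x)+2B\subset nK$, and so $x\in W$. Now
Lemma~\ref{l:proj}(ii) yields
\[
|v|_1\vold(H\cap K^-)\le\vol W\le|v|_1\vold(H\cap K^+),
\]
and taking the supremum over $t$ proves \eqref{eq:K}.\qed

\end{document}
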